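\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\lp}{\mathbf{l}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\p}{\mathtt{p}}
\newcommand{\q}{\mathtt{q}}

\begin{document}

\title[A short proof of clustering in cyclic particle systems]{A short proof of clustering in the three and four color cyclic particle systems on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bramson and Griffeath conjectured, and Foxall and Lyu proved, that the cyclic particle system on $\Z$ with three or four colors clusters. We give a short, self-contained proof. It rests on the fact that the expected number of collisions between color boundaries at a given edge, over all time, is at most one. The fluctuation theorem of Bramson and Griffeath, which is an input to the earlier proof, is recovered along the way.
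\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $\kappa\ge 3$ and write $\Z_\kappa=\Z/\kappa\Z$ for the set of colors. Give the sites $x\in\Z$ independent uniform colors $X_0(x)\in\Z_\kappa$. Independently, attach to the ordered pairs $(x,y)$ of neighboring sites independent rate one Poisson processes $U(x,y)$, which we call \emph{clocks}. When $U(x,y)$ rings, $y$ takes the color of $x$ if that color equals its own plus one (mod $\kappa$), and otherwise nothing happens. The resulting process $(X_t)_{t\ge0}$ is the \emph{$\kappa$-color cyclic particle system} (CPS). It \emph{fluctuates} if almost surely no site has a final color, and it \emph{clusters} if
\[
\PP\big(X_t(x)\ne X_t(y)\big)\longrightarrow 0\quad\text{as $t\to\infty$, for all $x,y\in\Z$.}
\]

The model is due to Bramson and Griffeath \cite{BG}, who proved that it fluctuates exactly when $\kappa\le4$. Their conjecture that it also clusters in that range was settled by Foxall and Lyu \cite{FL}. The purpose of this note is to give a simpler proof of that result.

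\begin{theorem}[Foxall and Lyu]\label{thm:main}
For $\kappa=3$ and $\kappa=4$, the $\kappa$-color CPS on $\Z$ clusters.
\end{theorem}

Beyond elementary probability, we use only that a shift-invariant event of an i.i.d.\ sequence has probability $0$ or $1$. No result of \cite{BG} or \cite{FL} is assumed. The same proof covers every translation invariant initial law when $\kappa=3$, and every ergodic, color shift invariant one when $\kappa=4$; see Remark \ref{rem:general}.

Section \ref{sec:related} compares the argument with earlier work and identifies the ideas it borrows. Section \ref{sec:particles} introduces the edge particles, and Section \ref{sec:proof} contains the proof.

\section{Related works and further questions}\label{sec:related}

\subsection{The proof of Foxall and Lyu}
We take the edge particle picture and its notation from \cite{FL}. In that picture each boundary between two colors is either a directed particle, which moves, or a blockade, which does not. Foxall and Lyu show that a fixed fraction of the directed particles present at any time go on to collide. To do so, they match right movers with left movers using the level crossings of a running sum, estimate the size of the matching by Birkhoff's theorem and reflection symmetry, and bound the collision times with virtual particles. They treat blockades by a mass transport comparison of the two densities, which relies on the fluctuation theorem of \cite{BG}.

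Here we look only at a fixed finite window for one unit of time. If the window holds three directed particles, then the middle one faces another particle whichever way it points. So a collision has probability bounded below, and since collisions in the window eventually stop, the directed particles die out. This replaces the matching, the running sums and the virtual particles. Fluctuation then follows in a few lines, and no comparison of densities is needed.

\subsection{Opinion models and zero-temperature dynamics}
The plan of removing mobile particles first and frozen ones second appears in the work of Lanchier and Schweinsberg \cite{LSchw} on the Axelrod model. They also use parity to trap a mobile particle between two frozen edges, within a construction modeled on that of Adelman \cite{Ad}. Lanchier and Scarlatos \cite{LScar} pass from fluctuation to clustering for the constrained voter model.

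Lemma \ref{lem:collisions} below is a version of the principle of Nanda, Newman and Stein \cite{NNS} that, in zero-temperature Ising dynamics, each spin makes finitely many energy-lowering flips. Combining that principle with a prescribed finite sequence of clock rings is a standard device in their setting (see, e.g., \cite{DKNS}). So is the use of ergodicity and symmetry to produce two sites with different final states. Lemma \ref{lem:fluct} is the fluctuation theorem of \cite{BG}. We claim no novelty for these ingredients. Our contribution is the short route through them to Theorem \ref{thm:main}.

\subsection{Further questions: Clustering rate}
For the three color cyclic cellular automaton, Fisch \cite{Fi} showed that the mean cluster size grows like $t^{1/2}$. Foxall and Lyu ask whether the CPS also obeys a power law, and we do not answer this. Our estimates \eqref{eq:q} and \eqref{eq:p} do bound the particle densities explicitly in terms of the time of the last collision at an edge, which suggests the following problem.

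\begin{question}
How fast does the probability of a collision at a given edge after time $t$ tend to zero?
\end{question}

\section{Embedded particle system}\label{sec:particles}

From now on $\kappa\in\{3,4\}$. Almost surely no two clocks ring together, and for each $T$ there are edges arbitrarily far to the left and to the right whose two clocks are silent on $[0,T]$. These edges cut $\Z$ into finite intervals, in each of which the updates up to time $T$ can be performed in order. Thus $(X_t)$ is a function of $X_0$ and the clocks. This function commutes with translations of $\Z$ and with adding a constant to all colors.

\subsection{Edge particles}
Identify each edge with its midpoint $e\in\Z+\frac12$, and put
\[
dX_t(e)=X_t(e+\tfrac12)-X_t(e-\tfrac12)\in\Z_\kappa .
\]
The edge $e$ is \emph{vacant} if $dX_t(e)=0$ and \emph{occupied} otherwise. It carries an $\rr$ particle if $dX_t(e)=-1$ and an $\lp$ particle if $dX_t(e)=1$. These two types are the \emph{directed particles}. When $\kappa=4$ there is one more type, the \emph{blockade} $\bb$, corresponding to $dX_t(e)=2$.

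\subsection{Evolution of edge particles}
Write $U^{\pm}(e)=U(e\mp\frac12,e\pm\frac12)$. In terms of $dX_t$, the update rule reads as follows.
\begin{enumerate}
\item[(i)] If $U^+(e)$ rings while $e$ carries an $\rr$, the particle \emph{jumps} to $e+1$: the edge $e$ becomes vacant, and $-1$ is added to the value at $e+1$.
\item[(ii)] If $U^-(e)$ rings while $e$ carries an $\lp$, the particle \emph{jumps} to $e-1$: the edge $e$ becomes vacant, and $1$ is added to the value at $e-1$.
\end{enumerate}
All other rings have no effect. In particular, blockades never jump, and a site changes color precisely when a particle jumps between its two edges.

A particle that jumps onto a vacant edge keeps its type. A jump onto an occupied edge is called a \emph{collision at} that edge. We will not need to distinguish the possible outcomes of a collision.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

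By translation invariance, the quantities
\begin{align*}
\p(t)&=\PP(\text{$e$ carries a directed particle at time $t$}),\\
\q(t)&=\PP(\text{$e$ carries a blockade at time $t$}),\\
\delta(t)&=\PP(\text{there is a collision at $e$ after time $t$})
\end{align*}
do not depend on the edge $e$. We prove three lemmas, each from the one before.

\begin{lemma}\label{lem:collisions}
The expected total number of collisions at an edge is at most $1$. In particular, $\delta(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:directed}
$\p(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:fluct}
Almost surely, no site has a final color.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Suppose the edge $\frac12$ carries a blockade at time $t$ and has no collision afterwards. Then no particle jumps onto or off this edge after time $t$, so the site $0$ keeps its color forever. By Lemma \ref{lem:fluct} this has probability zero. Therefore
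\begin{equation}\label{eq:q}
\q(t)\le\delta(t).
\end{equation}
Two sites of different colors have an occupied edge between them, so
\[
\PP\big(X_t(x)\ne X_t(y)\big)\le |x-y|\,\big(\p(t)+\delta(t)\big).
\]
The right side tends to $0$ by Lemmas \ref{lem:collisions} and \ref{lem:directed}.
\end{proof}

It remains to prove the lemmas. The first is a count of the traffic through one edge.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:collisions}}]
Fix $e$. Let $A_t$, $D_t$ and $N_t$ be the numbers of jumps onto $e$, jumps off $e$, and collisions at $e$ during $[0,t]$. In this period $e$ turns from vacant to occupied exactly $A_t-N_t$ times, and from occupied to vacant at least $D_t$ times. The two kinds of change alternate, so
\[
D_t\le 1+A_t-N_t .
\]
The jumps onto $e$ are the rightward jumps off $e-1$ together with the leftward jumps off $e+1$. Hence $\EE A_t=\EE D_t$ by translation invariance, and this common value is at most $2t$. It follows that $\EE N_t\le1$ for every $t$, and monotone convergence gives the first assertion. Thus almost surely there are only finitely many collisions at $e$, which gives the second.
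\end{proof}

Next we show that three directed particles in a window are enough to cause a collision.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:directed}}]
Fix $n\ge3$, and let $M_t$ be the number of directed particles at time $t$ on the $n$ edges of the window $[0,n]$. Condition on $X_t$ and suppose $M_t\ge3$. Let $e$ be the position of the second directed particle from the left. Say it is an $\rr$; the case of an $\lp$ is the mirror image. The first occupied edge to its right, $e+d$, lies in the window, so $1\le d<n$.

Only $2n+2$ clocks can change the color of one of the sites $0,\dots,n$. Consider the event that, during $(t,t+1]$, the clocks $U^+(e),\dots,U^+(e+d-1)$ ring once each and in this order, while the rest of these $2n+2$ clocks are silent. Since the rings after time $t$ are independent of $X_t$, this event has conditional probability
\[
\frac{\exp(-2n-2)}{d!}\ \ge\ c_n:=\frac{\exp(-2n-2)}{n!}.
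\]
On this event the particle crosses the vacant edges ahead of it and collides at $e+d$. A union bound over the edges of the window therefore gives $c_n\,\PP(M_t\ge3)\le n\,\delta(t)$. As $M_t\le n$, we obtain
\begin{equation}\label{eq:p}
\p(t)=\frac{\EE M_t}{n}\le\frac2n+\PP(M_t\ge3)\le\frac2n+\frac{n}{c_n}\,\delta(t).
\end{equation}
Let $t\to\infty$, using Lemma \ref{lem:collisions}, and then let $n\to\infty$.
\end{proof}

For $\kappa=3$ there are no blockades, so clustering is already proved at this point. The last lemma is where the symmetry between the colors enters.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:fluct}}]
Let $F_i$ be the event that some site has final color $i$. It is a shift-invariant event of the i.i.d.\ sequence $\big(X_0(x),U(x,x-1),U(x,x+1)\big)_{x\in\Z}$, so $\PP(F_i)\in\{0,1\}$. Adding a constant to all colors preserves the law of the process, so $\PP(F_i)$ does not depend on $i$.

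If the lemma were false, we would thus have $\PP(F_0\cap F_1)=1$. By countability, there would be deterministic sites $x,y$ for which the event
\[
G=\{X_t(x)=0\text{ and }X_t(y)=1\text{ for all large }t\}
\]
has positive probability. But sites of colors $0$ and $1$ always have a directed particle between them. Indeed, across any other edge the color is unchanged if $\kappa=3$, and its parity is unchanged if $\kappa=4$. By Fatou's lemma and Lemma \ref{lem:directed},
\[
\PP(G)\le\liminf_{t\to\infty}\PP\big(X_t(x)=0,\ X_t(y)=1\big)\le\liminf_{t\to\infty}|x-y|\,\p(t)=0,
\]
a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}[Other initial laws]\label{rem:general}
Let $X_0$ have any translation invariant law and be independent of the clocks. Lemmas \ref{lem:collisions} and \ref{lem:directed} hold with the same proofs, so the three color system clusters.

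Suppose in addition that the law of $X_0$ is ergodic and is preserved by adding a constant to all colors. The product of an ergodic system with an i.i.d.\ one is ergodic, so the zero--one law in Lemma \ref{lem:fluct} still applies, and the four color system clusters too. Reflection symmetry is not needed in either case.

For $\kappa=4$, ergodicity cannot simply be dropped, contrary to the remark after Theorem 1 in the arXiv version of \cite{FL}. Take $X_0(x)=c+2x$ with $c$ uniform on $\Z_4$. This law is invariant under translations, reflection and color shifts, but every edge carries a blockade and no site ever changes color.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Ad}
O.~Adelman, Some use of some ``symmetries'' of some random process, \emph{Ann. Inst. H. Poincar\'e Sect. B} \textbf{12} (1976), 193--197.

\bibitem{BG}
M.~Bramson and D.~Griffeath, Flux and fixation in cyclic particle systems, \emph{Ann. Probab.} \textbf{17} (1989), 26--45.

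\bibitem{DKNS}
M.~Damron, H.~Kogan, C.~M. Newman and V.~Sidoravicius, Fixation for coarsening dynamics in 2D slabs, \emph{Electron. J. Probab.} \textbf{18} (2013). arXiv:1310.1427.

\bibitem{Fi}
R.~Fisch, Clustering in the one-dimensional three-color cyclic cellular automaton, \emph{Ann. Probab.} \textbf{20} (1992), 1528--1548.

\bibitem{FL}
E.~Foxall and H.~Lyu, Clustering in the three and four color cyclic particle systems in one dimension, \emph{J. Stat. Phys.} \textbf{171} (2018), 470--483. arXiv:1711.04741.

\bibitem{LScar}
N.~Lanchier and S.~Scarlatos, Fluctuation versus fixation in the one-dimensional constrained voter model, arXiv:1310.0401 (2013).

\bibitem{LSchw}
N.~Lanchier and J.~Schweinsberg, Consensus in the two-state Axelrod model, \emph{Stochastic Process. Appl.} \textbf{122} (2012), 3701--3717. arXiv:1107.4413.

\bibitem{NNS}
S.~Nanda, C.~M. Newman and D.~L. Stein, Dynamics of Ising spin systems at zero temperature, in \emph{On Dobrushin's Way: From Probability Theory to Statistical Physics}, Amer. Math. Soc. Transl. Ser. 2, vol.~198, 2000, 183--194.

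\end{thebibliography}

\end{document}
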